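\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\title{Limits of foliations by constant mean curvature tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakD}{{\mathfrak D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof:} }
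\newcommand{\eop}{\hfill $\Box$\smallskip}

\begin{document}

\maketitle

\begin{abstract}
Mazzeo and Pacard conjectured that a closed submanifold is minimal if it is the limit of a partial foliation by constant mean curvature tubes with controlled curvature. We show that this is false: every round sphere of dimension at least $16$ contains a non-minimal torus which is such a limit. On the other hand, we prove the conjecture in all dimensions when the gaps in the foliation are small compared to the radius, as they are in the known existence theorems. For arbitrary gaps we prove it for curves, in ambient dimension at most $4$, and in codimension at most $3$ when the tubes have connected normal sections.
\end{abstract}

\section{Introduction}

The known closed hypersurfaces of large constant mean curvature (CMC) in a compact Riemannian manifold $(M^{n+1},g)$ are thin, and surround sets of lower dimension. We study the submanifolds which can be the core of a partial foliation by such hypersurfaces.

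Ye \cite{Ye} treated the case of a point. A nondegenerate critical point of the scalar curvature is the centre of a foliation by CMC spheres, and the centre of any regular foliation of this kind is a critical point. Mazzeo and Pacard \cite{MP} then perturbed the geodesic tubes about a nondegenerate closed geodesic to CMC hypersurfaces, and Mahmoudi, Mazzeo and Pacard \cite{MMP} did the same for any nondegenerate minimal submanifold of codimension at least $2$. Resonances exclude certain radii, so these foliations have gaps. Other families which condense on curves appear in \cite{BM}, \cite{Ma}.

We are concerned with the converse. Let $\Gamma^\ell\subset M$ be a smooth closed connected submanifold, $1\le \ell\le n-1$, and put
\[
m:=n-\ell ,
\]
so that $\Gamma$ has codimension $m+1$. We write $H$ for the sum of the principal curvatures with respect to the outward normal $\nu$. The geodesic tube of radius $\rho$ then has $H=m/\rho+\calO(1)$. A constant $c$ is fixed throughout.

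\begin{definition}
A closed connected embedded hypersurface $\Sigma$ is \emph{tubular of size $\rho$} if
\begin{itemize}
\item[(a)] $H\equiv m/\rho$;
\item[(b)] $\Sigma=\del\Omega$, where $\Omega$ is open and $\Gamma\subset\Omega\subset\{\operatorname{dist}(\cdot,\Gamma)<c\rho\}$;
\item[(c)] the second fundamental form satisfies $|A|\le c/\rho$.
\end{itemize}
\end{definition}

The following is stated in the introduction of \cite{MP}, and in the more precise form recalled here in \S 6 of that paper.

\smallskip
\noindent{\bf Conjecture (Mazzeo--Pacard):} {\it Let $I_k=(\rho_k',\rho_k'')$, with $\rho_k''<\rho_{k-1}'\to0$. Suppose that there is a partial foliation whose leaves $\Sigma_\rho$, $\rho\in\bigcup I_k$, are tubular of size $\rho$ and isotopic to the geodesic tubes in the complement of $\Gamma$. Then $\Gamma$ is minimal.}
\smallskip

The conclusion is obtained in \cite{MP} when the leaves are assumed to be perturbations of the geodesic tubes of relative size $\calO(\rho^2)$, in the unscaled $\calC^{2,\alpha}$ norm. Our first result is that the conjecture itself is false, even in the round sphere.

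\begin{theorem}\label{th:counter}
Let $\ell=8$ and $n+1\ge16$, or $\ell=2$ and $n+1\ge20$. The unit sphere $S^{n+1}$ contains a torus $\Gamma=S^1(r_1)\times\cdots\times S^1(r_\ell)$ which satisfies all the hypotheses of the conjecture and is not minimal. The leaves are radial graphs over the geodesic tubes, and $|I_k|\ge C^{-1}(\rho_k'')^2$.
\end{theorem}

Products with flat tori give counterexamples for every $\ell\ge8$ in each codimension $\ge8$, and for every $\ell\geq2$ in each codimension $\ge18$.

The intervals $I_k$ here are of the same order of length as those in \cite{MP}, but they are far apart. Our second result shows that this cannot be avoided.

\begin{theorem}\label{th:gaps}
Let $\ell$ and $m$ be arbitrary. Suppose that there are pairwise disjoint tubular hypersurfaces $\Sigma_j$, of sizes $\rho_j\searrow0$, with $\rho_{j+1}/\rho_j\to1$. Then $\Gamma$ is minimal. In particular, the conjecture holds whenever $\rho_{k-1}'/\rho_k''\to1$.
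\end{theorem}

The families in \cite{MP} and \cite{MMP} lie within $\calO(\rho^2)$ of the geodesic tubes and omit a vanishing proportion of the radii. They therefore contain such sequences, and Theorem~\ref{th:gaps} is a converse to both existence theorems.

In low codimension the gaps may be arbitrary, and it is enough to have leaves in pairs.

\begin{theorem}\label{th:low}
Suppose that $\Sigma_j=\del\Omega_j$ and $\tilde\Sigma_j$ are disjoint tubular hypersurfaces, of sizes $\rho_j\to0$ and $\tilde\rho_j$, with $\tilde\rho_j/\rho_j\to1$. Then $\Gamma$ is minimal in each of the following cases:
\begin{itemize}
\item[(i)] $\ell=1$;
\item[(ii)] $\ell=2$ and $m\le2$;
\item[(iii)] $m\le2$, and $\Omega_j$ meets every normal disc of $\Gamma$ in a connected set.
\end{itemize}
In particular, the conjecture holds when $\dim M\le4$.
\end{theorem}

The extra hypothesis in (iii) holds for all radial graphs. We do not know whether it can be dropped. For $\ell\ge2$ and large gaps, codimensions $4$ to $7$ also remain open.

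Let us explain the dependence on the codimension. After rescaling, a leaf converges to a CMC hypersurface at bounded distance from $\R^\ell$, on which the normal speed of the foliation solves
\[
L\varphi:=\Delta\varphi+|A|^2\varphi=1,\qquad\varphi\ge0 .
\]
For $m\le2$ an exact identity forces such a limit to be a cylinder, on average. For large $m$ there are other solutions, which bifurcate from the cylinder along the root systems $A_2$ and $E_8$. Such a solution has a stress tensor $S$, which need not be a multiple of the identity. The second fundamental form of $\Gamma$ then has to be orthogonal to $S$ and to $\del_HS$, and it can be so without being trace free.

There are parallels in the physics of black branes. Equilibrium is expressed there by contracting a stress tensor with the second fundamental form \cite{EHNO}, and hexagonal patterns have been found to bifurcate from uniform branes \cite{DSW}. The direction of the Rayleigh--Plateau bifurcation is also known to depend on the dimension \cite{MM}. Among the tools used below, the variational reduction in \S 3 follows Pacard and Xu \cite{PX}. The inequality of \S 6.1 is a localized infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br}. It replaces the reflection argument of Korevaar, Kusner and Solomon \cite{KKS}, whose flux is used for case (i).

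\section{Periodic tubes}

In this section we construct the Euclidean models for the leaves in Theorem~\ref{th:counter}.

\subsection{The stress tensor}

For a positive function $u$ on $\R^\ell$, let $W=(1+|\nabla u|^2)^{1/2}$ and
\[
\Sigma_u=\{(x,y)\in\R^\ell\times\R^{m+1}:\ |y|=u(x)\}.
\]
This hypersurface has mean curvature $H$ exactly when
\begin{equation}\label{eq:cmc}
\frac{m}{uW}-\dv\frac{\nabla u}{W}=H .
\end{equation}
A solution which is periodic under a lattice $\Lambda$ is a critical point of area minus $H$ times volume, that is, of
\[
E=|S^m|\int_{\R^\ell/\Lambda}\Big(u^mW-\frac{H u^{m+1}}{m+1}\Big)dx .
\]
Its \emph{stress tensor} $S$ is the mean value over $\R^\ell/\Lambda$ of
\[
\Big(u^mW-\frac{Hu^{m+1}}{m+1}\Big)I-\frac{u^m}{W}\,\nabla u\otimes\nabla u .
\]
Suppose that a smooth family of solutions, with $H$ fixed, is periodic under the lattices obtained by stretching the coordinate $x_a$ by the factor $1+s$. Since $u$ is critical, a change of variables gives
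\begin{equation}\label{eq:dE}
\del_sE\,|_{s=0}=|S^m|\operatorname{vol}(\R^\ell/\Lambda)\,S_{aa}.
\end{equation}

\begin{proposition}\label{pr:model}
Let $\ell=8$ and $m\ge7$, or $\ell=2$ and $m\ge17$. For every small $\tau>0$ there are a lattice $\Lambda$, a number $H$ and an even $\Lambda$-periodic solution $u$ of \eqref{eq:cmc} with the following properties.
\begin{itemize}
\item[(i)] The linearization of \eqref{eq:cmc} is invertible on even periodic functions. Hence $u$ belongs to a smooth family of solutions, parametrized by the nearby pairs $(\Lambda,H)$.
\item[(ii)] $\del_Hu<0$ everywhere.
\item[(iii)] The trace free parts of $S$ and $\del_HS$ are linearly independent.
\item[(iv)] As $\tau\to0$, $S$ tends to $I/(m+1)$, and its derivative with respect to linear deformations of $\Lambda$ tends to $0$.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section.

\subsection{An equation on the root system}

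Let $R\subset\R^\ell$ be the root system $A_2$ or $E_8$, scaled so that $|\alpha|^2=m$. The roots are the only vectors of this length in the lattice they generate. Each root is a sum of two roots in $T$ ordered ways, where $T=2$ for $A_2$ and $T=56$ for $E_8$. We use the inequalities
\begin{equation}\label{eq:serre}
\sum_{\alpha\in R}e^{i\alpha\cdot x}\ \ge\ -3\quad(A_2),\qquad\qquad\sum_{\alpha\in R}e^{i\alpha\cdot x}\ \ge\ -16\quad(E_8).
\end{equation}
The first sum equals $|1+e^{i\alpha\cdot x}+e^{-i\beta\cdot x}|^2-3$, where $\alpha,\beta$ are the simple roots. The second inequality is Serre's theorem that the adjoint character of the compact group $E_8$ is at least $-8$ \cite{Se}; a proof is given in \cite[Appendix B]{DMMV}.

For even real functions $a,b$ on $R$, let $\langle a\rangle$ be the mean of $a$, and set
\[
(a*b)_\alpha=\frac1T\sum_{\beta+\gamma=\alpha}a_\beta b_\gamma,\qquad Na=1*a .
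\]
The quantity $\langle a\,(b*b')\rangle$ is the mean of $a_\alpha b_\beta b'_\gamma$ over the triples of roots with sum $0$, so it is symmetric in $a,b,b'$.

The operator $TN$ is the adjacency operator of the graph whose vertices are the root lines, joined when they are not orthogonal. For $A_2$ this graph is a triangle, and $N$ has eigenvalues $1,-\frac12$. For $E_8$ it is strongly regular with parameters $(120,56,28,24)$, and $N$ has eigenvalues $1,\frac17,-\frac1{14}$. In both cases $2N-1$ is invertible.

By symmetry, the mean of $\beta\otimes\beta$ over the roots $\beta$ with $\alpha\cdot\beta=m/2$ is $\frac14\alpha\otimes\alpha$ plus $\frac{3m}{4(\ell-1)}$ times the projection onto $\alpha^\perp$. Hence the trace free quadratic forms, restricted to $R$, are eigenfunctions of $N$ with eigenvalue
\[
\mu=\frac14-\frac3{4(\ell-1)},
\]
which is $-\frac12$ for $A_2$ and $\frac17$ for $E_8$.

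Given a number $\sigma$ and a quadratic form $d$, consider the equation
\begin{equation}\label{eq:amp}
(\sigma+d)\,a=a*a .
\end{equation}
For $(\sigma,d)$ near $(1,0)$, the implicit function theorem gives a smooth nondegenerate solution $a(\sigma,d)$ with $a(\sigma,0)\equiv\sigma$. It satisfies $a(\sigma,d)=\sigma\,a(1,d/\sigma)$. Put
\[
X=\sum_{\alpha\in R}a_\alpha^2\ \alpha\otimes\alpha .
\]

\begin{lemma}\label{le:indep}
There are arbitrarily small $d$ for which the trace free parts of $X$ and $\del_\sigma X$ at $\sigma=1$ are linearly independent.
\end{lemma}
\pf Let $P$ be the orthogonal projection onto the restrictions to $R$ of the trace free forms. It commutes with $N$, and the trace free part of $X$ corresponds to $P(a^2)$ under a linear isomorphism.

Take $d$ trace free, and expand $a(1,d)=1+p+q+\calO(|d|^3)$ in homogeneous terms. Equation \eqref{eq:amp} gives
\[
d=(2\mu-1)p,\qquad(2N-1)q=d\,p-p*p .
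\]
Therefore, for $\sigma$ near $1$,
\[
P(a^2)=2\sigma p+Q(p)+\calO(|d|^3),\qquad\del_\sigma P(a^2)=2p+\calO(|d|^3),
\]
where
\[
Q(p)=P\Big(3p^2+\frac2{1-2\mu}\,p*p\Big).
\]
It suffices to find $p$ for which $Q(p)$ is not parallel to $p$, and then to scale $p$ down.

Now $Q$ is the gradient of the cubic form $\frac13\langle p\,Q(p)\rangle$ on a space of dimension at least $2$. If $Q(p)$ were always parallel to $p$, this cubic would be constant on spheres and, being odd, would vanish. To exclude this, fix a root $\alpha_0$ and let $p(\alpha)$ be $(2\alpha\cdot\alpha_0/m)^2$ minus its mean.

For $A_2$, the values of $p$ on the three root lines are $2,-1,-1$. So $\langle p^3\rangle=\langle p\,(p*p)\rangle=2$, and $\langle p\,Q(p)\rangle=8$.

For $E_8$, $p$ takes the values $\frac72,\frac12,-\frac12$ on $2,112,126$ roots respectively, so $\langle p^3\rangle=\frac7{20}$. Of the $13440$ ordered triples with sum $0$, there are $336$ which contain $\pm\alpha_0$, and on these the product of the values of $p$ is $\frac78$. On all the others it is $-\frac18$. Thus $\langle p\,(p*p)\rangle=-\frac1{10}$, and $\langle p\,Q(p)\rangle=\frac{21}{20}-\frac{14}{50}\neq0$. \eop

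\subsection{Bifurcation from the cylinder}

\noindent{\bf Proof of Proposition~\ref{pr:model}:} Consider the torus whose characters are $e^{i\xi\cdot x}$, with $\xi$ in the root lattice. Give it the flat metric whose dual is $|\xi|^2+2m\tau\,d(\xi)$. Set
\[
H=m(1-\tau\sigma),\qquad u=1+\tau f,
\]
with $f$ even and of class $\calC^{2,\alpha}$. Let $\Delta_0$ be the Laplacian at $\tau=0$, and let $d(D)$ be the Fourier multiplier with symbol $d$. Then \eqref{eq:cmc} becomes
\[
(\Delta_0+m)f=m\sigma+\tau\Big(2m\,d(D)f+mf^2-\frac m2|\nabla f|^2\Big)+\calO(\tau^2),
\]
with a remainder which is smooth in $(\tau,\sigma,d,f)$. The kernel of $\Delta_0+m$ is spanned by the $e^{i\alpha\cdot x}$, $\alpha\in R$. We split the equation into its component orthogonal to this kernel, and its component in the kernel divided by $\tau$.

At $\tau=0$, the first equation says that $f=\sigma+\sum s_\alpha e^{i\alpha\cdot x}$. If $\beta$, $\gamma$ and $\beta+\gamma$ are roots, then $\beta\cdot\gamma=-m/2$. So the second equation reads
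\[
2m\,(\sigma+d(\alpha))\,s_\alpha+m\Big(1-\frac m4\Big)\sum_{\beta+\gamma=\alpha}s_\beta s_\gamma=0 .
\]
This is \eqref{eq:amp} for $s=\kappa a$, where
\[
\kappa=\frac8{(m-4)T}.
\]
The linearization of the system at $\tau=0$ is triangular, with invertible diagonal blocks. We obtain solutions $f$, smooth in $(\tau,\sigma,d)$ near $(0,1,0)$, which satisfy (i) when $\tau\ne0$.

We have $\del_Hu=-\del_\sigma f/m$. At $\tau=0$ and $d=0$,
\[
\del_\sigma f=1+\kappa\sum_{\alpha\in R}e^{i\alpha\cdot x}.
\]
By \eqref{eq:serre}, this is at least $1-\frac{12}{m-4}$ for $A_2$, and at least $1-\frac{16}{7(m-4)}$ for $E_8$. These numbers are positive when $m\ge17$ and $m\ge7$ respectively. We fix $\sigma=1$, and choose $d$ as in Lemma~\ref{le:indep} and so small that this positivity persists. Then (ii) holds for small $\tau$.

The function $u^m-Hu^{m+1}/(m+1)$ is stationary at $u=m/H$. Hence
\[
S=\frac{(m/H)^m}{m+1}\,I+\tau^2S_1(\tau,\sigma,d),
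\]
where $S_1$ is smooth. At $\tau=0$ the trace free part of $S_1$ is that of $-\kappa^2X$, and this gives (iii). Finally, deforming the lattice at unit speed changes $d$ at speed $\calO(1/\tau)$, and so changes $S$ at speed $\calO(\tau)$. This gives (iv). \eop

\section{The constant mean curvature foliation}

We now transplant these hypersurfaces to the sphere and prove Theorem~\ref{th:counter}. Write $u_*,\Lambda_*,H_*$ for the data of Proposition~\ref{pr:model}; the parameter $\tau$ will be fixed in Lemma~\ref{le:crit}.

\subsection{The Jacobi operator}

Let $\omega=y/|y|$ and $t=\nu\cdot\omega=1/W$. A radial variation $v$ of $\Sigma_{u_*}$ has normal component $tv$.

\begin{lemma}\label{le:kernel}
The periodic Jacobi fields on $\Sigma_{u_*}$ which are even in $x$ are the functions $\nu\cdot e=t\,\omega\cdot e$, with $e\in\R^{m+1}$.
\end{lemma}
\pf On the spherical harmonics of degree $k$ in $\omega$, the Jacobi operator acts as $L_0-k(k+m-1)u_*^{-2}$, where $L_0$ is its rotationally invariant part. There is no even kernel for $k=0$, by Proposition~\ref{pr:model}(i). For $k=1$ the positive function $t$ is in the kernel, so $0$ is the top eigenvalue and is simple. For $k\ge2$ the operator is therefore negative definite. \eop

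\subsection{The choice of the torus}

\begin{lemma}\label{le:rot}
After a rotation of $\R^\ell$, the diagonal entries of $S$ are not all equal, and the diagonal of $\del_HS$ is a multiple of the diagonal of $S$.
\end{lemma}
\pf Let $S^\circ$ be the trace free part of $S$, and let
\[
Z=\del_HS-\frac{\tr\del_HS}{\tr S}\,S .
\]
By Proposition~\ref{pr:model}(iii), the trace free forms $Z$ and $S^\circ$ are independent. In particular $Z$ is indefinite. A form which vanishes on the null cone of an indefinite form is a multiple of it. (To see this, restrict to the planes spanned by a positive and a negative vector.) So there is a unit vector $e_1$ with $Z(e_1,e_1)=0\ne S^\circ(e_1,e_1)$. Every trace free form has a null vector, so by induction $e_1$ extends to an orthonormal basis of null vectors of $Z$. \eop

Write the points of $S^{n+1}\subset{\mathbb C}^\ell\times\R^{m+2-\ell}$ as $(r_1e^{i\theta_1},\dots,r_\ell e^{i\theta_\ell},z)$. Where all $r_a>0$, the metric is
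\[
\sum_ar_a^2\,d\theta_a^2+g_\calB,\qquad\calB=\{p=(r,z)\in S^{m+1}:\ r_a>0\}.
\]
The torus over $p$ is minimal exactly when $p$ is a critical point of $\prod r_a$ on $\calB$. The only such point is $r_a=\ell^{-1/2}$, $z=0$, and it is a nondegenerate maximum. We let $\Gamma$ be the torus over the point $p_*$ given by
\[
r_a^2=S_{aa}/\tr S,\qquad z=0 .
\]
By Lemma~\ref{le:rot}, $\Gamma$ is not minimal.

Choose a matrix $G_*$ such that $\operatorname{diag}(r)\,G_*\Z^\ell=\Lambda_*$ at $p_*$. For $(p,G,H)$ near $(p_*,G_*,H_*)$, let $E(p,G,H)$ be the energy of the solution with mean curvature $H$ and lattice $\operatorname{diag}(r)\,G\Z^\ell$.

\begin{lemma}\label{le:crit}
If $\tau$ is small, then $p_*$ is a nondegenerate critical point of $E(\cdot,G_*,H_*)$. Moreover $\del_H\,d_pE=0$ at $(p_*,G_*,H_*)$.
\end{lemma}
\pf By \eqref{eq:dE},
\[
d_pE=|S^m|\,|\det G|\,\Big(\prod_br_b\Big)\sum_aS_{aa}\frac{dr_a}{r_a}.
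\]
At $p_*$, both $S_{aa}$ and $\del_HS_{aa}$ are proportional to $r_a^2$, and $\sum r_a\,dr_a=0$ on $T_{p_*}\calB$. So $d_pE$ and $\del_Hd_pE$ vanish there. By Proposition~\ref{pr:model}(iv), as $\tau\to0$ the point $p_*$ tends to the maximum of $\prod r_a$. For the same reason, the Hessian of $E/|\det G|$ at $p_*$ tends to a positive multiple of the Hessian of $\prod r_a$ at this maximum. \eop

\subsection{The perturbation}

Identify $T_p\calB$ with $\R^{m+1}$ by a smooth orthonormal frame near $p_*$. Consider the map
\[
(x,y)\longmapsto\big(\theta=\e Gx,\ \exp_p(\e y)\big).
\]
The pullback of the round metric, divided by $\e^2$, is a metric $g_\e$ on $\R^\ell/\Z^\ell\times\{|y|<C\}$. It depends smoothly on $(\e,p,G)$, also at $\e=0$, where it equals $|\operatorname{diag}(r)\,G\,dx|^2+|dy|^2$. It is invariant under $x\mapsto-x$, and the map $y\mapsto-y$ carries $g_\e$ to $g_{-\e}$.

We look for a radial graph $|y|=U(x,\omega)$, even in $x$, and a vector $\lambda\in\R^{m+1}$, such that
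\begin{equation}\label{eq:LS}
H_{g_\e}(U)=H+\lambda\cdot\omega,\qquad\int U\omega\,dx\,d\omega=0 .
\end{equation}
At $\e=0$ the periodic solution of \S 2 solves this with $\lambda=0$. By Lemma~\ref{le:kernel} and self-adjointness, the linearization of \eqref{eq:LS} in $(U,\lambda)$ is invertible there. We obtain a locally unique solution which depends smoothly on $(\e,p,G,H)$.

Let $\calE(\e,p,G,H)$ be the area of this graph minus $H$ times the enclosed volume, both computed with $g_\e$. This function is smooth and equals $E$ at $\e=0$. By uniqueness it is even in $\e$.

\begin{lemma}
If $\e\ne0$ is small and $d_p\calE=0$, then $\lambda=0$.
\end{lemma}
\pf As $p$ varies, the graphs all lie in the fixed manifold $(\R^\ell/\e G\Z^\ell)\times\calB$, with the round metric divided by $\e^2$. When $p$ moves with velocity $v$, their normal velocity is $\e^{-1}(t\,\omega\cdot v+\calO(\e)|v|)$. The first variation formula gives
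\[
\e\,d_p\calE(v)=\int(\lambda\cdot\omega)\big(t\,\omega\cdot v+\calO(\e)|v|\big)\,dA=c_0\,\lambda\cdot v+\calO(\e)|\lambda||v|,
\]
where $c_0$ is bounded below by a positive constant. Now take $v=\lambda$. \eop

By Lemma~\ref{le:crit}, $\calE$ has a critical point $p(\e,G,H)$ near $p_*$ which is smooth in all variables and even in $\e$. It satisfies
\begin{equation}\label{eq:p}
\begin{aligned}
|p-p_*|&\le C\big(\e^2+|G-G_*|+|H-H_*|^2\big),\\
|\del_Hp|&\le C\big(\e^2+|G-G_*|+|H-H_*|\big).
\end{aligned}
\end{equation}

\noindent{\bf Proof of Theorem~\ref{th:counter}:} By Dirichlet's approximation theorem, there are integers $k\to\infty$ and integer matrices $N_k$ with $kG_*^{-1}-N_k\to0$. Put
\[
\e_k=2\pi/k,\qquad G_k=kN_k^{-1}=G_*+o(\e_k).
\]
Then $2\pi\Z^\ell\subset\e_kG_k\Z^\ell$. The graph with parameters $(\e_k,\,p(\e_k,G_k,H),\,G_k,\,H)$ therefore defines a closed embedded hypersurface of $S^{n+1}$. Its mean curvature is $H/\e_k=m/\rho$, where $\rho=m\e_k/H$.

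Fix a small $\eta>0$ and let $|H-H_*|<\eta\e_k$. By \eqref{eq:p}, $|p-p_*|=o(\e_k)$. So in the rescaled Fermi coordinates centred at $p_*$, these hypersurfaces converge smoothly to $\Sigma_{u_*}$. They are thus radial graphs about $\Gamma$, and tubular of size $\rho$ with $c$ independent of $k$. As $H$ varies, their rescaled normal velocity is
\[
t\,\del_Hu+\calO(\e_k^{-1}|\del_Hp|)+o(1)=t\,\del_Hu+\calO(\eta)+o(1).
\]
By Proposition~\ref{pr:model}(ii), this is negative when $\eta$ is small and $k$ is large. Hence the hypersurfaces foliate their union. The parameter $\rho$ ranges over an interval $I_k$ of length comparable to $\e_k^2$. After passing to a subsequence, the leaves belonging to different $k$ are disjoint. \eop

\section{Geometry of tubular hypersurfaces}

We return to a general $\Gamma\subset M$ and collect the facts needed for the positive results. Constants depend only on $M$, $\Gamma$ and $c$, and $\rho$ is always small.

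\subsection{The first variation}

Let $r$ be the distance to $\Gamma$. Functions on $\Gamma$ are extended to be constant on the normal discs. We write $\nu=\nu^\top+\nu^\perp$, where $\nu^\perp$ is tangent to the normal disc and $\nu^\top$ is orthogonal to it. A tubular hypersurface satisfies
\begin{equation}\label{eq:fv}
\int_\Sigma\dv_\Sigma X=H\int_\Omega\dv X
\end{equation}
for every vector field $X$.

Take $X=f\,r\nabla r$, with $f\in\calC^\infty(\Gamma)$. Up to $\calO(r)$, its derivative is $f$ times the projection onto the normal discs. Also $|\Omega|\le C\rho^{m+1}$ by (b). The choice $f=1$ first gives $|\Sigma|\le C\rho^m$. For general $f$ we then obtain
\begin{equation}\label{eq:poh}
\int_\Sigma f\,(m+|\nu^\top|^2)=(m+1)H\int_\Omega f+\calO(\rho^{m+1}).
\end{equation}

\begin{proposition}\label{pr:crit}
If there are tubular hypersurfaces $\Sigma_j$ of sizes $\rho_j\to0$ such that
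\[
\int_{\Sigma_j}|\nu^\top|^2=o(\rho_j^m),
\]
then $\Gamma$ is minimal.
\end{proposition}
\pf Let $\xi$ be minus the mean curvature vector of $\Gamma$, and let $f=|\xi|^2$. Extend $\xi$ to a field $X$ by parallel transport along the normal geodesics. Then $\dv X=f+\calO(r)$ and $\dv_\Sigma X=f+\calO(r+|\nu^\top|)$. By \eqref{eq:fv} and the Cauchy--Schwarz inequality,
\[
\int_{\Sigma_j}f-H_j\int_{\Omega_j}f=o(\rho_j^m).
\]
Combining this with \eqref{eq:poh}, we get $\int_{\Sigma_j}f=o(\rho_j^m)$.

On the other hand, $\Sigma_j$ meets every normal disc. By the monotonicity formula, it has area at least $C^{-1}\rho_j^n$ in each ball of radius $\rho_j$ centred on it. So $\int_{\Sigma_j}f\ge C^{-1}\rho_j^m\big(\int_\Gamma f-o(1)\big)$, and $f\equiv0$. \eop

\subsection{Rescaled limits}

We use the metric $\rho^{-2}g$, in which $H=m$, $|A|\le c$, and the ambient curvature is $\calO(\rho^2)$.

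\begin{lemma}\label{le:collar}
There is $\delta_0>0$ such that the inward normal exponential map embeds $\Sigma\times(0,2\delta_0)$ in $\Omega$.
\end{lemma}
\pf By (c), the focal distance is bounded below. Suppose that the map ceased to be an embedding before the first focal point. There would then be a short geodesic in $\Omega$, orthogonal to $\Sigma$ at both ends, which minimizes length among nearby curves with ends on $\Sigma$. The second variation of length, summed over parallel fields, gives $2m\le C\rho^2$. This is false for small $\rho$. \eop

Let $\Sigma_j$ be tubular of size $\rho_j\to0$. Choose points $p_j\in\Gamma$, take Fermi coordinates $(x,y)\in\R^\ell\times\R^{m+1}$ centred at $p_j$, and dilate by $1/\rho_j$. Lemma~\ref{le:collar} gives local area bounds, so a subsequence converges smoothly on compact sets. We call any limit $(\Sigma,\Omega)$ obtained in this way a \emph{rescaled limit}.

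Here $\Sigma$ is a complete, properly immersed hypersurface in $\{|y|\le c\}$, possibly disconnected, with $H=m$ and $|A|\le c$. It bounds the open set $\Omega$, and Lemma~\ref{le:collar} still holds. In particular, two sheets can touch only with opposite outward normals, and
\begin{equation}\label{eq:growth}
|\Sigma\cap\{|x|<R\}|\le CR^\ell\qquad(R\ge1).
\end{equation}

No component of $\Sigma$ carries a positive solution of $L\varphi=0$. Indeed, such a solution would give $\int|A|^2\zeta^2\le\int|\nabla\zeta|^2$ on that component. Since $|A|^2\ge m^2/n$, this fails for $\zeta=\exp(-s\sqrt{1+|x|^2})$ when $s>0$ is small.

\subsection{Neighbouring leaves}

\begin{lemma}\label{le:pair}
Let $\Sigma$ and $\tilde\Sigma$ be disjoint and tubular, of sizes $\rho$ and $\tilde\rho$. Suppose that $\rho$ and $h:=m-m\rho/\tilde\rho$ are sufficiently small. Then $h\neq0$, and in the metric $\rho^{-2}g$ the hypersurface $\tilde\Sigma$ is the normal graph over $\Sigma$ of a function $h\varphi$ with
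\[
\varphi>0,\qquad\|\varphi\|_{\calC^k}\le C_k,\qquad\Delta\varphi+|A|^2\varphi=1+\calO(|h|+\rho^2).
\]
\end{lemma}
\pf The hypersurfaces are connected and disjoint, so by (b) the domains are nested. We may assume that $\Omega\subset\tilde\Omega$, since a graph of this kind can be inverted. Let $s>0$ be the distance to $\tilde\Sigma$, regarded as a function on $\Sigma$, and let $s_0$ be its minimum.

The mean curvature of $\tilde\Sigma$ is $m-h$. By the Riccati equation, the inner parallel hypersurface at distance $s_0$ has mean curvature at least $m-h+C^{-1}s_0$, in the barrier sense. It touches $\Sigma$ from outside. Hence $0<s_0\le Ch$.

We claim that $s\le Kh$ on all of $\Sigma$, for a uniform constant $K$. Otherwise, since $\Sigma$ is connected, there are a sequence of such pairs with $\rho,h\to0$, and points $q\in\Sigma$, for which $s(q)\to0$ and $s(q)/h\to\infty$.

Near a point where $s$ is small, the inclusion $\Omega\subset\tilde\Omega$ and Lemma~\ref{le:collar} show that the two hypersurfaces are nearly parallel, with the same orientation. So a piece of $\tilde\Sigma$ is the normal graph of a positive function $f$ comparable to $s$. Subtracting the two mean curvature equations gives $\tilde Lf=h$. Here $\tilde L$ is linear and uniformly elliptic with bounded coefficients, and it converges to the Jacobi operator as $f\to0$.

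Harnack's inequality, $\sup f\le C(\inf f+h)$ on balls of a fixed size, lets us continue $f$ over larger and larger intrinsic balls about $q$. Then $f/f(q)$ subconverges to a positive solution of $L\varphi=0$ on a component of a rescaled limit. We have seen that this is impossible, and the claim follows.

The nearest point projection $\Sigma\to\tilde\Sigma$ is now a covering. It has one sheet, by Lemma~\ref{le:collar}. The remaining assertions follow from Schauder estimates and the expansion of the mean curvature. \eop

\section{The role of the gaps}

Theorem~\ref{th:gaps} follows from a monotonicity formula for the normalized energy
\[
\calE_j=\rho_j^{-m}\big(|\Sigma_j|-H_j|\Omega_j|\big),
\]
which is bounded by \S 4.1.

\smallskip
\noindent{\bf Proof of Theorem~\ref{th:gaps}:} Let $\delta_j=\log(\rho_j/\rho_{j+1})$. Then $\delta_j\to0$ and $\sum\delta_j=\infty$. By Lemma~\ref{le:pair}, after rescaling, $\Sigma_{j+1}$ is a graph over $\Sigma_j$ with $\calC^1$ norm $\calO(\delta_j)$. Since $\Sigma_j$ is a critical point of area minus $H_j$ times volume,
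\[
|\Sigma_{j+1}|-H_j|\Omega_{j+1}|=|\Sigma_j|-H_j|\Omega_j|+\calO(\delta_j^2\rho_j^m).
\]
We also have $|\Omega_{j+1}|=|\Omega_j|+\calO(\delta_j\rho_j^{m+1})$, $H_{j+1}=e^{\delta_j}H_j$ and $\rho_{j+1}^{-m}=e^{m\delta_j}\rho_j^{-m}$. Therefore
\[
\calE_{j+1}-\calE_j=\delta_j\,\rho_j^{-m}\big(m|\Sigma_j|-(m+1)H_j|\Omega_j|\big)+\calO(\delta_j^2).
\]
By \eqref{eq:poh} with $f=1$, this becomes
\begin{equation}\label{eq:mono}
\calE_{j+1}-\calE_j=-\delta_j\Big(\rho_j^{-m}\int_{\Sigma_j}|\nu^\top|^2+\calO(\rho_j+\delta_j)\Big).
\end{equation}
As $\calE_j$ is bounded and $\sum\delta_j=\infty$, it follows that $\liminf\rho_j^{-m}\int_{\Sigma_j}|\nu^\top|^2=0$. Proposition~\ref{pr:crit} completes the proof. \eop

\begin{remark}
Suppose that $\Sigma_\rho$ is a $\calC^1$ family satisfying only (a) and (b). Differentiating the energy gives
\[
\rho\,\del_\rho\calE=\rho^{-m}\int_{\Sigma_\rho}|\nu^\top|^2+\calO(\rho),
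\]
and \S 4.1 does not use (c). So if such families exist on intervals $I_k$ with $\rho_k''/\rho_k'\to\infty$, and in particular if there are no gaps, then $\Gamma$ is minimal. No curvature bound and no disjointness are needed in this case.
\end{remark}

\section{Limits in low codimension}

In this section we prove Theorem~\ref{th:low}. Lemma~\ref{le:pair} provides a function $\varphi_j$ on each $\Sigma_j$. Let $\calK$ be the set of all rescaled limits $(\Sigma,\Omega,\varphi)$ of the sequence $(\Sigma_j,\Omega_j,\varphi_j)$. On each of them $\varphi$ is bounded, together with all its derivatives, and
\[
L\varphi=1,\qquad\varphi\ge0 .
\]
With the topology of smooth convergence on compact sets, $\calK$ is compact and metrizable. The translations of $\R^\ell$ act continuously on it.

\subsection{An inequality for chords}

Let $\Omega\subset\R^n\times(-c,c)$ be open. A \emph{chord} is a component of the intersection of $\Omega$ with a vertical line. For a chord with lower end $p$ and upper end $q$, let $J$ be the horizontal part of $\nu(p)-\nu(q)$. Sums below run over the chords above a given point of $\R^n$.

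\begin{lemma}\label{le:chord}
Let $\zeta\in\calC^\infty_c(\R^n)$. Suppose that $\Sigma=\del\Omega$ is a smooth embedded hypersurface above a neighbourhood of the support of $\zeta$, with mean curvature function $H$. Then
\[
\int_{\R^n}\zeta^2\sum|J|^2\ \le\ C\int_\Sigma\big(|\nabla\zeta|^2+\zeta^2|H-m|\big),
\]
where $C$ depends only on $c$.
\end{lemma}
\pf Almost every vertical line is transverse to $\Sigma$, and the chords on such a line persist under perturbation. By Fatou's lemma, we may therefore assume that $\Sigma$ is generic. The multijet transversality theorem \cite{GG} then gives two properties. The number of chords is locally bounded. Moreover, outside a closed set $Z\subset\R^n$ with ${\mathcal H}^{n-1}(Z)=0$, each vertical line is either transverse to $\Sigma$ or has a single tangency, which is quadratic. The lines of the second kind lie above a smooth hypersurface of $\R^n\setminus Z$, which we call the wall.

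Off the wall, each chord is an interval $(a,b)$, where $a$ and $b$ are locally smooth functions. Let $z=(a+b)/2$ and $V(v)=v/\sqrt{1+|v|^2}$. Then
\[
J=V(\nabla a)+V(\nabla b),\qquad\dv J=H(p)-H(q).
\]
The map $V$ is odd, and it is the gradient of a convex function with Hessian at most $I$. Hence $\nabla z\cdot J\ge\frac12|J|^2$. The bounded vector field $Y=\sum zJ$ thus satisfies
\begin{equation}\label{eq:divY}
\dv Y\ge\tfrac12\sum|J|^2-c\sum|H(p)-H(q)|
\end{equation}
off the wall.

Let $\eta$ be the unit normal to the wall which points to the side with more chords. On crossing the wall in this direction, one of two things happens. A new chord may be born with length $0$. Its vector $J$ is then $0$ on the wall, and $Y$ does not jump. Otherwise a chord with midpoint $z$ splits into two, with midpoints $z_1<z<z_2$. The outward normal at the splitting point is then $\eta$. On the wall, the vectors of the two new chords are the horizontal parts $J_1$ of $\nu(p)-\eta$ and $J_2$ of $\eta-\nu(q)$. They satisfy $J_1+J_2=J$ and $J_1\cdot\eta\le0\le J_2\cdot\eta$. So the jump of $Y\cdot\eta$ is
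\[
(z_1-z)\,J_1\cdot\eta+(z_2-z)\,J_2\cdot\eta\ \ge\ 0 .
\]
Therefore \eqref{eq:divY} holds in the sense of distributions off $Z$. It holds across $Z$ too, since $Y$ is bounded and ${\mathcal H}^{n-1}(Z)=0$.

Test \eqref{eq:divY} with $\zeta^2$, and use $2c|\zeta||\nabla\zeta||J|\le\frac14\zeta^2|J|^2+4c^2|\nabla\zeta|^2$. For a nonnegative function on $\Sigma$, the sum of its values at the ends of the chords has integral over $\R^n$ at most its integral over $\Sigma$. The lemma follows. \eop

For an element of $\calK$, we can take any $e\in S^m\subset\R^{m+1}$ as the vertical direction. For $U\subset\R^\ell$, define
\[
\frakD(U)=\int_{S^m}\int_{U\times e^\perp}\sum|J|^2 ,
\]
where $e^\perp\subset\R^{m+1}$. A chord which is transverse to $\Sigma$ at both ends persists under smooth convergence. By Fatou's lemma, $\frakD(U)$ is thus lower semicontinuous on $\calK$ when $U$ is open.

In the rescaled coordinates, the Euclidean mean curvature of $\Sigma_j$ tends to $m$ locally uniformly. Applying Lemma~\ref{le:chord} to $\Sigma_j$ and passing to the limit, we obtain
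\begin{equation}\label{eq:cacc}
\int\zeta^2\,d\frakD\le C\int_\Sigma|\nabla\zeta|^2\qquad\mbox{for all }\zeta\in\calC^\infty_c(\R^\ell).
\end{equation}
Let $\calK_0\subset\calK$ be the compact invariant subset on which $\frakD=0$. If $\ell\le2$, then \eqref{eq:growth}, \eqref{eq:cacc} and a logarithmic cutoff show that $\calK_0=\calK$.

\subsection{Rotational symmetry}

\begin{proposition}\label{pr:sym}
In each case of Theorem~\ref{th:low}, every element of $\calK_0$ has the form
\[
\Omega=\{|y-y_0|<u(x)\},
\]
where $y_0$ is constant and $u$ is a solution of \eqref{eq:cmc} on all of $\R^\ell$ with $H=m$. Moreover $C^{-1}\le u\le C$ and $|\nabla u|\le C$, uniformly on $\calK_0$.
\end{proposition}
\pf Since $\frakD=0$, the vector $\nu(p)-\nu(q)$ is parallel to $p-q$ for every chord $[p,q]$ which lies in a slice $\{x\}\times\R^{m+1}$ and is transverse to $\Sigma$ at both ends. Thus $\nu(q)$ is the reflection of $\nu(p)$ in the hyperplane orthogonal to the chord.

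\smallskip
\noindent{\bf Step 1} Let $x$ be a regular value of the projection $\Sigma\to\R^\ell$, and let $D$ be a component of the slice of $\Omega$ above $x$. A largest ball in $D$ touches $\del D$ in at least two points. Fix one of them, $p$, and let $q$ be another.

For $q'\in\del D$ near $q$, the segment $[p,q']$ is a transverse chord. The reflection property says that the gradient of the function
\[
q'\longmapsto\frac{\nu(p)\cdot(p-q')}{|p-q'|^2}
\]
in the slice is normal to $\del D$. So this function is constant on $\del D$ near $q$. Its level set through $q$ is the boundary of the inscribed ball, with $p$ removed. The contact points therefore form an open and closed subset of this punctured sphere. Hence $D$ is a ball, and $\nu^\top$ is constant on $\del D$.

As $x$ varies, the centre $y_0(x)$ and the radius $u(x)$ of this ball vary smoothly. The normal at $y_0+u\omega$ is proportional to $(-\nabla u-\nabla(y_0\cdot\omega),\,\omega)$. Since $\nu^\top$ does not depend on $\omega$, the centre $y_0$ is locally constant.

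\smallskip
\noindent{\bf Step 2} Let $\Sigma_0$ be a component of $\Sigma$. It is real analytic, and $\nu^\perp\not\equiv0$ on it because $y$ is bounded. So the points of $\Sigma_0$ above regular values are dense. By Step 1 and analyticity, $\Sigma_0$ is invariant under the rotations about an axis $\R^\ell\times\{y_0\}$.

Off the axis, let $u=|y-y_0|$, $\omega=(y-y_0)/u$ and $t=\nu\cdot\omega$. By Step 1, $t\ge0$. The functions $t\,\omega\cdot e=\nu\cdot e$ are Jacobi fields, which means that
\begin{equation}\label{eq:Lt}
Lt=m\,t/u^2 .
\end{equation}
The strong maximum principle gives $t>0$ off the axis. Above a regular value, $\Sigma_0$ contains at most one sphere, since the balls of Step 1 are disjoint.

It follows that $\Sigma_0$ bounds a component $\{x\in U,\ |y-y_0|<u(x)\}$ of $\Omega$, where $U\subset\R^\ell$ is open and $u$ is smooth and positive on $U$. Above $\del U$ the hypersurface $\Sigma_0$ meets its axis, and at those points $\nu\in\R^\ell$ by symmetry.

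\smallskip
\noindent{\bf Step 3} In the rescaled $\Omega_j$, push each point at distance less than $\delta_0$ from $\Sigma_j$ along the inward normal, until its distance is $\delta_0$. By Lemma~\ref{le:collar}, this gives a uniformly Lipschitz map on $\Gamma$. In the limit we obtain a continuous map $\R^\ell\to\Omega$, whose image lies in a single component $\Omega_0$. The closure of $\Omega_0$ contains the plane $\R^\ell\times\{0\}$.

We claim that $U=\R^\ell$ for this component. Otherwise, for $x\in\del U$, the point $(x,0)$ would be a point of $\del\Omega_0$ on its axis. There $\del\Omega_0$ would be transverse to $\R^\ell\times\{0\}$. Then $\Sigma_j$ would meet $\Gamma$ for large $j$, contrary to (b).

\smallskip
\noindent{\bf Step 4} If $\ell\le2$, Step 3 applies to every rescaled limit. Hence, for large $j$ and every $p\in\Gamma$, the component containing $p$ of the intersection of $\Omega_j$ with the normal disc at $p$ is a ball, along whose boundary $\Sigma_j$ is transverse to the disc. These boundaries sweep out a closed hypersurface in $\Sigma_j$. By connectedness, it is all of $\Sigma_j$.

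So in each case of the theorem, the normal sections of $\Omega_j$ are connected for large $j$. The same is then true of the regular slices of $\Omega$, and so $\Omega=\Omega_0$.

Thus $\nu^\perp$ vanishes nowhere, on any element of $\calK_0$. By compactness and translation invariance, $t=|\nu^\perp|\ge C^{-1}$. This bounds $\nabla u$. It also bounds $u$ from below, since $t/u$ is a principal curvature. \eop

\subsection{An identity for the Jacobi operator}

Let $\Sigma=\Sigma_u$ have $H=m$, and regard $u=|y|$ as a function on $\Sigma$. Let $B$ be the second fundamental form of the graph of $u$ in $\R^{\ell+1}$. Then
\[
|A|^2=|B|^2+\frac{mt^2}{u^2},\qquad|\nabla_\Sigma u|^2=1-t^2=|\nu^\top|^2,\qquad\Delta_\Sigma u=\frac mu-mt .
\]
These formulas give
\[
L\Big(\frac1u\Big)=\frac{|B|^2}u+(2-m)\frac{|\nu^\top|^2}{u^3}+\frac{mt}{u^2}.
\]
Subtracting \eqref{eq:Lt}, we find that $w:=u^{-1}-t=\Delta_\Sigma u/m$ satisfies
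\begin{equation}\label{eq:id}
Lw=\frac{|B|^2}u+(2-m)\frac{|\nu^\top|^2}{u^3}.
\end{equation}
The right side is nonnegative when $m\le2$. This is the only point at which the codimension is used.

\begin{corollary}\label{co:liou}
If $m\le2$, every element of $\calK_0$ satisfies
\[
\int_{\Sigma\cap\{|x|<R\}}\varphi\,|B|^2\le CR^{\ell-1}\qquad(R\ge1).
\]
\end{corollary}
\pf Let $\zeta(x)=\zeta_0(x/R)$, where $\zeta_0\ge0$ is a cutoff equal to $1$ on the unit ball. Since $L\varphi=1$,
\[
\int\zeta\varphi\,Lw=\int w\,L(\zeta\varphi)=-\frac1m\int\nabla u\cdot\nabla\zeta+\int w\,(2\nabla\zeta\cdot\nabla\varphi+\varphi\Delta\zeta).
\]
The integrands on the right are $\calO(1/R)$. Now use \eqref{eq:growth} and \eqref{eq:id}. \eop

\subsection{Proof of Theorem~\ref{th:low}}

\noindent{\bf Cases (ii) and (iii).} Let $\mathbb P$ be a translation invariant probability measure on $\calK$. The expectation of $\frakD$ is an invariant measure on $\R^\ell$, and hence a multiple of Lebesgue measure. By \eqref{eq:cacc}, its mass on a ball of radius $R$ is $\calO(R^{\ell-2})$. So it vanishes, and $\mathbb P$ is carried by $\calK_0$.

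The same argument, applied to Corollary~\ref{co:liou}, gives $\varphi|B|^2\equiv0$ almost surely. Since $L\varphi=1$, the set where $\varphi>0$ is dense. Hence $B\equiv0$, so $u$ is affine and bounded, and therefore constant. Thus $\nu^\top\equiv0$ almost surely.

It follows that
\[
\vartheta(R):=\sup_\calK\ R^{-\ell}\int_{\Sigma\cap\{|x|<R\}}|\nu^\top|^2
\]
tends to $0$ as $R\to\infty$. Indeed, if not, take nearly extremal elements along a sequence $R\to\infty$, and average their translates over the ball of radius $2R$. A weak limit of these averages is an invariant probability measure for which $\nu^\top\not\equiv0$ with positive probability.

For fixed $R$, cover $\Gamma$ by at most $C(R\rho_j)^{-\ell}$ balls of radius $R\rho_j/2$. By the definition of $\calK$,
\[
\limsup_{j\to\infty}\ \rho_j^{-m}\int_{\Sigma_j}|\nu^\top|^2\le C\,\vartheta(R).
\]
Letting $R\to\infty$ and applying Proposition~\ref{pr:crit}, we conclude that $\Gamma$ is minimal.

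\smallskip
\noindent{\bf Case (i).} Here $\calK=\calK_0$, and \eqref{eq:cmc} has the first integral
\[
\Phi=\frac{u^m}W-\frac{m\,u^{m+1}}{m+1}.
\]
At a minimum of $u$, which exists in some limit of translates, we have $W=1$ and $u\le1$. Hence $\Phi\ge C^{-1}$, uniformly on $\calK$.

Take $\xi$, $f$ and $X$ as in the proof of Proposition~\ref{pr:crit}. Since $\ell=1$, the identity \eqref{eq:fv} reads
\[
\int_{\Sigma_j}f\,(1-|\nu^\top|^2)-H_j\int_{\Omega_j}f-\int_{\Sigma_j}\langle\nabla_{\nu^\top}\xi,\nu^\perp\rangle=\calO(\rho_j^{m+1}).
\]
In every rescaled limit, the first two terms contribute $|S^m|\,\Phi f$ per unit length. The third contributes nothing, by rotational symmetry. Dividing by $\rho_j^m$ and letting $j\to\infty$, we obtain $\int_\Gamma f=0$. So $\Gamma$ is a geodesic. \eop

\end{document}
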